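\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathbf d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Dimers and M-curves without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational principle for dimer models with Fock weights coming from an M-curve of any genus. The minimal graph and the labels of its train tracks are arbitrary, subject to a bounded angle condition. No periodicity or stationarity is assumed. For all boundary conditions the height function satisfies a large deviation principle and concentrates at the unique minimizer of a surface tension functional. The surface tension is an explicit Abelian integral. It is determined by the curve and by the scaling limit of the discrete Abel map, and it may vary from point to point. For periodic labels on the square lattice this proves a conjecture of Bobenko, Bobenko and Suris.
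\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height function of a large random domino tiling is close to a deterministic surface. Cohn, Kenyon and Propp \cite{CKP} identified this limit shape as the minimizer of a surface tension functional. Their variational principle was extended to doubly periodic weighted bipartite graphs in \cite{KOS,Sh,Kuc}, where the surface tension is the Legendre dual of the Ronkin function of a Harnack curve. This theory relies on translation invariance, since the surface tension is defined and computed on a torus.

Periodicity plays no such role in the integrable description of the model. Fock \cite{Fock} built edge weights from a Riemann surface and from labels on the train tracks of the graph. For an M-curve these weights define a dimer model on any minimal graph \cite{BCT,BBS}, and in genus zero they are Kenyon's critical weights \cite{Ken}. In positive genus even periodic labels give, in general, only quasi-periodic weights.

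For periodic labels on the square lattice, Bobenko, Bobenko and Suris \cite{BBS} expressed Krichever's Ronkin function \cite{Kr} and its Legendre dual $\sigma$ as integrals on the M-curve. They made the weights periodic by inserting extra train tracks, and showed that the limit shapes of these auxiliary models converge to the minimizer of $\int\sigma(\nabla h)$. They conjectured that the model itself, without this regularization, obeys the variational principle \cite[Section 9]{BBS}. The minimizers were found explicitly for the Aztec diamond, and for a class of weights on the hexagon, in \cite{BB}. Some special domains can also be treated through exact formulas for the inverse Kasteleyn matrix \cite{BeBo,BT,BBG}. In \cite{BBG} the general variational principle for periodic labels is recorded as an expected result.

Other results without periodicity include variational principles for height functions in a stationary random field \cite{KMT} and for lozenge tilings with slowly varying weights \cite{MPT}, and limit shapes for the Aztec diamond with random layered weights \cite{BPZ}.

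In this paper we prove the conjecture of \cite{BBS}, and we remove the periodicity of the labels and of the graph as well. We consider any sequence of minimal graphs whose labels satisfy a bounded angle condition (Section~\ref{s:model}). We assume only that the rescaled discrete Abel map converges, which always holds along a subsequence. The derivative of the limit at a point $u$ is a pair of measures on a real oval. It plays the role of the Harnack data and defines a Newton polygon $\Delta(u)$ and two Abelian integrals $\zeta_1,\zeta_2$. The surface tension at $u$ is then given by the formula of \cite{BBS},
\[
\sigma=\frac1\pi\im\int^P\zeta_2\,d\zeta_1-\frac1\pi\re\zeta_1\im\zeta_2
\qquad\text{at the slope}\quad-\frac1\pi(\im\zeta_1,\im\zeta_2).
\]
Our main result, Theorem~\ref{t:main}, is a large deviation principle with the functional $\int\sigma(u,\nabla h)\,du$, for all boundary conditions. It includes the uniqueness of the minimizer and, when the boundary leaves room for fluctuations, the free energy.

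Section~\ref{s:abel} describes the possible limits of height functions. In Section~\ref{s:BA} we estimate the inverse Dirac operator of \cite{Ken,BCT}, uniformly over all graphs and labels. The main new step is in Section~\ref{s:ronkin}. There the torus is replaced by a square with free boundary, whose partition function is compared with a Gram determinant. This identifies the Ronkin function as a free energy without any use of translations. In Section~\ref{s:height} the squares are glued together by maxima and minima of height functions, in the tradition of \cite{CKP}. Section~\ref{s:examples} contains the case of \cite{BBS} and shows that the angle condition cannot simply be dropped. We do not obtain rates of convergence or local statistics.

\section{Dimer models on minimal graphs}\label{s:model}

\textbf{M-curves.} Let $\cR$ be an M-curve of genus $g\ge0$ with antiholomorphic involution $\tau$ and real ovals $X_0,\dots,X_g$. We identify a closed half $\cR_+$ of $\cR$ with the closed unit disc with $g$ round holes, so that $X_0$ is the unit circle. Its interior is $\cR_+^\circ$. The $a$-cycles are $X_1,\dots,X_g$. We write $\omega_j$ for the normalized holomorphic differentials, $A$ for the Abel map with base point on $X_0$, and $\theta$ for the theta function. The differential $\omega_{\beta-\alpha}$ has residues $1$ at $\beta$ and $-1$ at $\alpha$, and zero $a$-periods.

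We use the following standard facts \cite{Fay,BCT,BBS}. The map $A$ is real on $X_0$, and $\theta>0$ on $\mathbb R^g$. The differentials $\omega_j$ and $\omega_{\beta-\alpha}$, $\alpha,\beta\in X_0$, are real on all ovals. In our coordinate the prime form $E$ is single valued on $\cR_+\times\cR_+$, and $d\log(E(z,\beta)/E(z,\alpha))=\omega_{\beta-\alpha}$. The ratio $E(z,z')/(z'-z)$ is holomorphic, has no zeros, and is positive on $X_0\times X_0$.

\medskip
\textbf{Labels.} Let $G$ be an infinite connected bipartite graph, embedded in the plane in a locally finite way, whose faces are bounded discs and whose vertices have degree at least three. Its train tracks are the strands through the midpoints of the edges that keep white vertices on the left and black vertices on the right. Every track carries a label in $X_0$.

For an edge $e=wb$, directed from white to black, let $f_1$ be the face on its right and $f_2$ the face on its left. Two tracks cross at $e$. Let $\alpha_e$ be the label of the one passing between $w$ and $f_1$, and $\beta_e$ the label of the other. Let $2\pi p_e$ be the length of the counterclockwise arc $(\alpha_e,\beta_e)$.

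\begin{definition}
Let $\kappa>0$. The labels are \emph{$\kappa$-admissible} if $2\pi p_e\ge\kappa$ for all edges, and for all vertices $v$ and faces $f$
\begin{equation}\label{adm}
\sum_{e\ni v}p_e=1,\qquad\sum_{e\subset\partial f}(1-2p_e)=2 .
\end{equation}
\end{definition}

Equations \eqref{adm} describe the minimal immersions of \cite{BCTimm}. They can be solved exactly when $G$ is minimal, and they hold for the monotone labels used in \cite{BCT,BBS}. The first one says that the labels at a vertex go once around $X_0$. These labels are thus at least $\kappa$ apart. From now on $\cR$ and $\kappa$ are fixed and all labels are $\kappa$-admissible. Positive constants $c,C$ never depend on the graph or on its labels.

\medskip
\textbf{Discrete Abel map.} We regard divisors on $X_0$ as measures, with total variation $\|\cdot\|$. Define $\dd$ on vertices and faces by $\dd(f_0)=0$ for one face $f_0$ and
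\[
\dd(w)=\dd(f_1)+\delta_{\alpha_e}=\dd(f_2)+\delta_{\beta_e},\qquad
\dd(b)=\dd(f_2)-\delta_{\alpha_e}=\dd(f_1)-\delta_{\beta_e}.
\]
The usual discrete Abel map is $\eta=\int A\,d\dd\in\mathbb R^g/\mathbb Z^g$. A track does not cross itself, because $\alpha_e\neq\beta_e$. Hence it contributes $0$ or $\pm1$ to any difference of two values of $\dd$.

We place the face $f$ at the point $\int\alpha\,d\dd(f)(\alpha)\in\mathbb C$. The faces around a vertex $v$ then span a convex polygon inscribed in a unit circle, the \emph{tile} of $v$. Its angle between the sides dual to $e$ and $e'$ is $\pi(1-p_e-p_{e'})$. By \eqref{adm}, the black angles at each face add up to $\pi$, and so do the white ones. The tiles are uniformly nondegenerate. Glued together, they form a complete flat simply connected surface, so they tile $\mathbb C$. This is a circle pattern embedding in the sense of \cite{KLRR}, and we always use these coordinates.

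Let $u_v$ be the mean of the corners of the tile of $v$. We extend every function on faces to the plane by giving it the mean of its corner values at $u_v$ and making it affine on the triangles $u_vf_1f_2$. If $\mu_v$ is the uniform probability measure on the labels at $v$, then $\dd(u_b)=\dd(b)+\mu_b$ and $\dd(u_w)=\dd(w)-\mu_w$. The measures $\dd(u)$, $u\in\mathbb C$, have total mass zero, and
\begin{equation}\label{moment}
\int\alpha\,d\dd(u)(\alpha)=u,\qquad\|\dd(u)-\dd(u')\|\le C|u-u'| .
\end{equation}

\medskip
\textbf{Fock weights.} For $D\in\mathbb R^g$ the Dirac operator and the edge weights are
\[
K_{wb}=\frac{E(\alpha_e,\beta_e)}{\theta(\eta(f_1)+D)\,\theta(\eta(f_2)+D)},\qquad \nu_e=|K_{wb}| .
\]
We have $c\le\nu_e\le C$ uniformly in $D$. The phase of $K_{wb}$ is that of the side $\beta_e-\alpha_e$ of the tiling. Since the black angles at a face add up to $\pi$, the alternating product of $K$ around a face of degree $2n$ has sign $(-1)^{n+1}$. This is the Kasteleyn condition \cite{Kup}.

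\medskip
\textbf{Height function.} Let $V$ be a set of vertices whose tiles have a simply connected union. A \emph{configuration on $V$} is a set $M$ of edges meeting $V$ that covers each vertex of $V$ exactly once. Its height function is defined on the corners of the tiles, up to a constant, by
\begin{equation}\label{height}
H(f_2)-H(f_1)=\one_M(e)-p_e .
\end{equation}
Conversely, every function with $H(f_2)-H(f_1)+p_e\in\{0,1\}$ comes from a configuration. We choose the constants so that any two height functions differ by an integer valued function. Then maxima, minima and medians of height functions are height functions.

For a measure $m$ of mass zero let $F_m$ be its primitive on $X_0$ with mean zero. If $z\in X_0$ is not a label, then $M_z=\{e:z\in(\alpha_e,\beta_e)\}$ is a perfect matching of $G$. Its height function is $H_z(u)=F_{\dd(u)}(z)$, up to a constant.

\section{The discrete Abel map and the Newton polygon}\label{s:abel}

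\subsection{Separation}
We call a measure on $X_0$ \emph{separated} if it is nonnegative on an arc and nonpositive on the complementary arc. Let $\mathcal C$ be the set of separated measures with mass zero, $|\int\alpha\,dm|=1$ and $\|m\|\le C$. It is weakly compact.

Write $m_t$ for the solution of the heat equation on $X_0$ with initial value $m$. By Sturm's theorem the number of zeros of $m_t$ does not increase with $t$, and it drops at every multiple zero \cite{Ang}. A function with mean zero has at least two zeros. Therefore:
\begin{itemize}
\item[(S)] if $m\ne0$ is separated and has mass zero, then for every $t>0$ the function $m_t$ has exactly two zeros, and they are simple.
\end{itemize}
The next two lemmas are a quantitative form of the angular sectors of \cite{BCTell,BCT}.

\begin{lemma}\label{l:sep}
The measure $\dd(u')-\dd(u)$ is separated for all $u,u'\in\mathbb C$.
\end{lemma}

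\begin{proof}
For $t>0$ and $z\in X_0$ put
\begin{equation}\label{Phi}
\Phi_{t,z}(u)=e^t\big(\dd(u)_t(z),\ \dd(u)_t'(z)\big),
\end{equation}
where the prime is the derivative in arc length. By \eqref{moment}, $\Phi_{t,z}$ tends to an orientation preserving similarity as $t\to\infty$.

On a triangle $u_vf_1f_2$, a directional derivative of $\dd$ is a measure on the labels at $v$ which takes the same value at all labels except the consecutive ones $\alpha_e,\beta_e$. It is therefore separated. By (S) and the compactness of $\mathcal C$, the affine pieces of $\Phi_{t,z}$ are nondegenerate, uniformly for $t\in[t_0,\infty]$, for any $t_0>0$. By continuity in $t$ they preserve orientation, and the angles of their images add up to $2\pi$ at every vertex of the triangulation. So $\Phi_{t,z}$ is a local homeomorphism that changes lengths of curves by a bounded factor. It is thus a covering, and hence a homeomorphism of the plane.

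It follows that for $u\ne u'$ the function $(\dd(u')-\dd(u))_t$ never has a multiple zero. The number of its zeros is then independent of $t$, and it equals two for large $t$. Now let $t\to0$.
\end{proof}

For a black vertex $b$ and a white vertex $w$ put
\[
m_{bw}=\dd(b)-\dd(w),\qquad m^\sharp_{bw}=\dd(u_b)-\dd(u_w)=m_{bw}+\mu_b+\mu_w .
\]
The divisor $m_{bw}$ has degree $-2$. We call its negative atoms \emph{poles}. The atoms of $\mu_b$ and $\mu_w$ are at most $1/3$, so $m^\sharp_{bw}$ is negative at every pole.

\begin{lemma}\label{l:arcs}
\begin{itemize}
\item[(a)] Let $J$ be a closed arc shorter than $\kappa$. Among the tracks with labels in $J$ there cannot be two that contribute $+1$ to $m_{bw}$ and two that contribute $-1$.
\item[(b)] All positive atoms of $m^\sharp_{bw}$ lie in one component $J_{bw}$ of $X_0$ minus the poles. Its length is at least $\kappa$.
\item[(c)] Distinct vertices of the same colour have distinct values of $\dd$.
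\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $J$ has positive length. No vertex has two labels in $J$. So the labels in $J$ can be moved inside $J$, continuously and independently of each other, and they stay admissible with a smaller $\kappa$. Move the four given labels to distinct interior points in alternating order, and all others to an endpoint of $J$. Then $m^\sharp_{bw}$ is not separated, contrary to Lemma~\ref{l:sep}.

(b) The first claim follows from Lemma~\ref{l:sep}. Suppose that the closure $J$ of $J_{bw}$ is shorter than $\kappa$. Its two endpoints are poles. At least two labels at $b$ lie outside $J$. They are poles too, since otherwise $m^\sharp_{bw}$ would be positive there. Thus there are at least four poles, and the positive part of $m_{bw}$ has degree at least two. It is supported in $J$, which contradicts (a).

(c) Suppose that $\dd(w)=\dd(w')$ with $w\ne w'$. The two tiles are inscribed in the same circle and have disjoint interiors. Hence all labels at $w'$ lie in the closed arc $[\alpha_e,\beta_e]$ of some edge $e=wb$. The measure $m^\sharp_{bw'}=\mu_b+\mu_{w'}-\delta_{\alpha_e}-\delta_{\beta_e}$ is negative at both ends of this arc. It is positive at a label of $w'$ inside the arc and at a label of $b$ outside it. This contradicts Lemma~\ref{l:sep}. Black vertices are treated in the same way.
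\end{proof}

\subsection{The scaling limit}
Let $G_N$ be graphs with $\kappa$-admissible labels, discrete Abel maps $\dd_N$, and arbitrary vectors $D_N\in\mathbb R^g$. We assume throughout that
\begin{equation}\label{limit}
N^{-1}\dd_N(Nu)\longrightarrow\fd(u)\quad\text{weakly, for every }u\in\mathbb C .
\end{equation}
By \eqref{moment} and the Arzel\`a--Ascoli theorem, every sequence has such a subsequence, and the convergence is locally uniform. The \emph{rescaling} of a function $H$ on the $N$-th tiling is $N^{-1}H(N\,\cdot)$.

The limit $\fd$ satisfies \eqref{moment} and has separated increments. By Lemma~\ref{l:arcs}(a), each increment has a constant sign on every open arc of length $\kappa$. The map $u\mapsto F_{\fd(u)}\in L^2(X_0)$ is Lipschitz, hence differentiable almost everywhere. This defines the directional derivatives $\partial_\xi\fd(u)$, and they satisfy:
\begin{itemize}
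\item[(G)] the measure $\partial_\xi\fd(u)$ is separated and has a constant sign on every open arc of length $\kappa$.
\end{itemize}
Each $\dd_N$ also satisfies (G), because its derivatives are supported on the labels at one vertex.

\begin{definition}
Let $q(u,z)=(F_{\partial_1\fd(u)}(z),F_{\partial_2\fd(u)}(z))$. The \emph{Newton polygon} $\Delta(u)$ is the closed convex hull of the curve $q(u,\cdot)$.
\end{definition}

Here the jumps of the curve are filled in by segments. All its linear projections are unimodal, so it is a convex curve. By (G) they are monotone on arcs of length $\kappa$, so such an arc is mapped into a line. Thus $\Delta(u)$ is indeed a polygon, and every open arc of length $\kappa$ is mapped into one of its sides.

The support function of $\Delta(u)$ is $\xi\mapsto\max F_{\partial_\xi\fd(u)}$. Since $|\int\alpha\,dm|\le4\pi\max F_m$, the polygon contains the disc of radius $1/4\pi$ about $0$. It is also uniformly bounded. By (G), $F_m$ attains its maximum on an arc of length $\kappa$ when $m=\partial_\xi\fd(u)$. Hence for such $m$
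\begin{equation}\label{plateau}
\max F_{m_t}\le\max F_m\le(1+\eps_t)\max F_{m_t},
\end{equation}
where $\eps_t\to0$ as $t\to0$, uniformly in $u$ and $\xi$.

For $0<t\le1$ put $\ell_t(u,u')=\max F_{(\fd(u')-\fd(u))_t}$. It lies between $c|u-u'|$ and $C|u-u'|$. We define $\Delta_N$ and $\ell_t^N$ from $\dd_N$ in the same way. Then $N^{-1}\ell^N_t(Nu,Nu')\to\ell_t(u,u')$ locally uniformly.

\begin{lemma}\label{l:geo}
There is a constant $C_0$ with the following property. If $k$ is Lipschitz and $\nabla k\in\Delta$ almost everywhere in the disc of radius $C_0|u-u'|$ about $u$, then
\[
k(u')-k(u)\le(1+\eps_t)\,\ell_t(u,u').
\]
The same holds for $\Delta_N$ and $\ell^N_t$.
\end{lemma}

\begin{proof}
Let $z$ be the point where the maximum defining $\ell_t(u,u')$ is attained. Let $\Phi$ be the map \eqref{Phi} built from $\fd$. By (S) and the compactness of $\mathcal C$ it is bi-Lipschitz, hence a homeomorphism of the plane. Again by (S), for a nonzero separated $m$ of mass zero, $z$ maximizes $F_{m_t}$ if and only if $m_t(z)=0$ and $m_t'(z)<0$. So $\Phi(u')-\Phi(u)=(0,-L)$ with $L>0$.

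Consider the curves $\gamma_a(r)=\Phi^{-1}(\Phi(u)+(a,-r))$, $0\le r\le L$. The function $\ell_t$ is additive along $\gamma_0$, so this curve stays within distance $C|u-u'|$ of $u$. By Fubini's theorem, for almost all small $a$ and almost all $r$, the maps $k$ and $\fd$ are differentiable at $\gamma_a(r)$, with $\nabla k\in\Delta$ and (G) valid there. Let $m$ be the derivative of $\fd$ along the curve. Then $z$ maximizes $F_{m_t}$, and \eqref{plateau} gives
\[
\frac{d}{dr}k(\gamma_a(r))\le\max F_m\le(1+\eps_t)\frac{d}{dr}F_{\fd(\gamma_a(r))_t}(z).
\]
Integrate in $r$ and let $a\to0$.
\end{proof}

\begin{proposition}\label{p:approx}
Let $O\subset\mathbb C$ be open and let $k$ be a function on $O$.
\begin{itemize}
\item[(a)] If $k$ is a locally uniform limit of rescaled height functions, then $k$ is locally Lipschitz and $\nabla k\in\Delta$ almost everywhere.
\item[(b)] If $k$ is locally Lipschitz, $\nabla k\in\Delta$ almost everywhere and $S\subset O$ is compact, then there are height functions on the tiles meeting $NS$ whose rescalings converge uniformly to $k$.
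\end{itemize}
\end{proposition}

\begin{proof}
(a) On each tile a height function agrees, up to a constant, with $H_z$ for all $z$ in an arc. So its gradient lies in $\Delta_N$. Apply Lemma~\ref{l:geo} and let $N\to\infty$. We obtain $k(u')-k(u)\le(1+\eps_t)\ell_t(u,u')$ for nearby points. Now differentiate, use \eqref{plateau}, and let $t\to0$.

(b) Let $S'\subset O$ be a compact neighbourhood of $S$. Give the step from $f_1$ to $f_2$ the cost $1-p_e$, and the reverse step the cost $p_e$. Let $\hat H(f)$ be the minimum of $Nk(f'/N)$ plus the cost of a path from $f'$ to $f$, over all $f'$ and all paths in $NS'$. Then $\hat H(f)\le Nk(f/N)$ and $-p_e\le\hat H(f_2)-\hat H(f_1)\le1-p_e$.

Each step costs at least $\kappa/2\pi$, so a minimizing path has $O(N)$ steps. Cut it into a bounded number of pieces, short enough for Lemma~\ref{l:geo} to apply after rescaling. The cost of a piece is at least the increment of every $H_z$, hence at least $\ell^N_t$ of its endpoints. Therefore $\hat H(f)\ge Nk(f/N)-O(\eps_tN)-o(N)$ for every $t$, and the rescaling of $\hat H$ converges to $k$. Finally, for any fixed height function $H$, the function $H+\lfloor\hat H-H\rfloor$ satisfies \eqref{height} for some configuration.
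\end{proof}

\section{Baker--Akhiezer functions and the inverse Dirac operator}\label{s:BA}

For $\alpha,\beta\in X_0$ and $P\in\cR_+^\circ$ put
\[
\varpi_P((\alpha,\beta))=\frac1\pi\im\int_{z_0}^P\omega_{\beta-\alpha},\qquad z_0\in X_0\setminus[\alpha,\beta].
\]
This is a bounded harmonic function of $P$. It equals $1$ on the arc and $0$ on the rest of $X_0$. On each of $X_1,\dots,X_g$ it is constant and has zero flux. By the maximum principle and Hopf's lemma, $\varpi_P$ is a probability measure on $X_0$. It has a smooth density, and it tends to $\delta_z$ as $P\to z\in X_0$.

For a measure $m$ of mass zero define
\[
\zeta_m(P)=\int\log|E(P,\alpha)|\,dm(\alpha)-i\pi\int F_m\,d\varpi_P .
\]
This function is holomorphic in $\cR_+^\circ$, and its imaginary part is constant on each of $X_1,\dots,X_g$. If $m$ has finite support, $d\zeta_m$ is the normalized differential of the third kind with residues $m$. The following count of zeros is taken from \cite{Kr,BBS}.

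\begin{lemma}\label{l:zeros}
If $m\ne0$ is separated and has mass zero, then $d\zeta_m$ has no zeros in $\cR_+^\circ$.
\end{lemma}

\begin{proof}
If $m$ has $n$ atoms, then $d\zeta_m$ has $2g-2+n$ zeros. It is real with zero period on each of $X_1,\dots,X_g$, so each of these ovals carries two zeros. Each of the $n-2$ arcs of $X_0$ between consecutive atoms of equal sign carries one more. This exhausts the zeros. For general $m$, approximate by separated measures of finite support and use Hurwitz's theorem. The limit $\zeta_m$ is not constant, since $F_m$ is not.
\end{proof}

The Baker--Akhiezer functions and their duals are
\begin{align*}
\psi_b(z)&=\theta(A(z)+\eta(b)+D)\prod_\alpha E(z,\alpha)^{\dd(b)(\alpha)},\\
\psi^*_w(z)&=\theta(A(z)-\eta(w)-D)\prod_\alpha E(z,\alpha)^{-\dd(w)(\alpha)}.
\end{align*}
The product $g_{bw}=\psi_b\psi_w^*\,dz$ extends to a meromorphic differential on $\cR$, whose poles are those of $m_{bw}$ \cite{Fock,BCT}. It is real on $X_0$ up to a constant factor, so $|g_{bw}|$ is $\tau$-invariant. For an edge $e=wb$, Fay's identity \cite[Proposition 2.10]{Fay} reads
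\begin{equation}\label{fay}
K_{wb}\,g_{bw}=\omega_{\beta_e-\alpha_e}+\sum_{j=1}^g\big(\partial_j\log\theta(\eta(f_1)+D)-\partial_j\log\theta(\eta(f_2)+D)\big)\omega_j .
\end{equation}
Summing around a vertex gives $K\psi=0$ and $\psi^*K=0$. For $P\in\cR_+^\circ$ define
\[
K_P^{-1}(b,w)=\frac1{2\pi i}\int_{\gamma-\tau\gamma}g_{bw},\qquad U_P(v)=\int\log|E(P,\alpha)|\,d\dd(v)(\alpha),
\]
where $\gamma\subset\cR_+$ is a path from $J_{bw}$ to $P$. The choice of $\gamma$ does not matter, because paths along the ovals cancel against their mirror images.

This operator and parts (a) and (b) of the next theorem are due to Kenyon \cite{Ken} in genus zero and to Boutillier, Cimasoni and de Tili\`ere \cite{BCT} in general. We include their short proofs in our setting.

\begin{theorem}\label{t:inverse}
\begin{itemize}
\item[(a)] For an edge $e=wb$ the number $\pi_e=K_{wb}K_P^{-1}(b,w)$ equals
\begin{equation}\label{pie}
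\pi_e=\varpi_P((\alpha_e,\beta_e))+\Theta_P(f_2)-\Theta_P(f_1),
\end{equation}
where $\Theta_P(f)=-\frac1\pi\sum_j\partial_j\log\theta(\eta(f)+D)\im A_j(P)$.
\item[(b)] $KK_P^{-1}=I$ and $K_P^{-1}K=I$.
\item[(c)] With a constant that is locally uniform in $P$,
\[
|K_P^{-1}(b,w)|\le\frac{C\,e^{U_P(b)-U_P(w)}}{1+|u_b-u_w|}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) The measure $m^\sharp_{bw}$ is positive at a third label of $w$. So $J_{bw}$ is the complement of $[\alpha_e,\beta_e]$, and it remains to integrate \eqref{fay}.

(b) The diagonal entries are $1$ by (a). Let $w\ne w'$. By Lemma~\ref{l:arcs}(c) there is a point $z$ with $(\dd(w)-\dd(w'))(z)\ge1$. For every edge $e=wb$,
\[
m^\sharp_{bw'}=\dd(w)-\dd(w')-\delta_{\alpha_e}-\delta_{\beta_e}+\mu_b+\mu_{w'}
\]
is positive at $z$, because $\mu_b$ charges $\alpha_e$ and $\beta_e$. Hence one path $\gamma$ serves for all neighbours $b$ of $w$, and $K\psi=0$ gives $(KK_P^{-1})(w,w')=0$. The other product is treated in the same way.

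(c) Put $n=|\int\alpha\,dm_{bw}|=|u_b-u_w|+O(1)$, so that $\|m_{bw}\|\le C(n+1)$. If $n$ is bounded, join the midpoint of $J_{bw}$ to $P$ by a path that stays away from the poles. This is possible by Lemma~\ref{l:arcs}(b).

Let $n$ be large. Choose a closed arc $J\subset J_{bw}$ of length at least $\kappa/2$ that contains all positive atoms of $m_{bw}$. Let $\mu$ be the uniform probability measure on $J$. Then $m_{bw}+2\mu$ is separated and has mass zero. Put $\zeta=\zeta_{m_{bw}+2\mu}$. The logarithmic potential of $\mu$ is bounded, so
\[
|g_{bw}|\le Ce^{\re\zeta}|dz|\ \text{ on }\cR_+,\qquad\re\zeta(P)=U_P(b)-U_P(w)+O(1).
\]
By Lemma~\ref{l:zeros} and the compactness of $\mathcal C$, the function $\zeta$ maps a neighbourhood of $P$ conformally onto the disc of radius $2cn$ about $\zeta(P)$, and $|\zeta'|\ge cn$ there.

We use the length--area method. For $|y|\le1$ continue the inverse of $\zeta$ along a ray. This gives a maximal curve $\gamma_y(r)$ in $\cR_+^\circ$ with $\zeta(\gamma_y(r))=\zeta(P)-r+iy$, $r\ge0$. The map $(r,y)\mapsto\gamma_y(r)$ is injective and preserves angles, so $\iint|\gamma_y'|^2\,dr\,dy\le\pi$. Away from $J$ and the poles, $\im\zeta$ takes only finitely many values on $\partial\cR_+$. Choose $y$ such that $\im\zeta(P)+y$ is none of them and $\int|\gamma_y'|^2dr\le\pi$. Since $\re\zeta\to+\infty$ at the poles, the curve $\gamma_y$ can accumulate only on $J$.

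Splitting at $r=cn$ and using the Cauchy--Schwarz inequality on the tail, we get
\[
\int_{\gamma_y}e^{\re\zeta}|dz|\le Ce^{\re\zeta(P)}\big(n^{-1}+e^{-cn}\big).
\]
The piece from $P$ to $\gamma_y(0)$ has length $O(1/n)$ and obeys the same bound. As $g_{bw}$ is regular near $J$, a last short segment joins $\gamma_y$ to $J$ at an arbitrarily small cost.
\end{proof}

\section{The Ronkin function}\label{s:ronkin}

\subsection{Definition}
Let $u$ be a point of differentiability of $\fd$, and put $\zeta_k=\zeta_{\partial_k\fd(u)}$, $k=1,2$. The \emph{amoeba map} and the \emph{polygon map} are
\[
x(u,P)=(\re\zeta_1,\re\zeta_2),\qquad s(u,P)=-\tfrac1\pi(\im\zeta_1,\im\zeta_2)=\int q(u,z)\,d\varpi_P(z).
\]
They are the gradients in $u$ of the Lipschitz functions $\varphi_P$ and $h_P$ defined by $\zeta_{\fd(u)}(P)=\varphi_P(u)-i\pi h_P(u)$. The rescalings of $U_P$ and of $\int H_z\,d\varpi_P(z)$ converge to $\varphi_P$ and $h_P$.

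\begin{lemma}\label{l:polygon}
The map $s(u,\cdot)$ is a local diffeomorphism. Its image is the interior of $\Delta(u)$ with at most $g$ points removed.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:zeros}, no nontrivial real combination of $\im\zeta_1$ and $\im\zeta_2$ has a critical point. So $s$ is a local diffeomorphism, and its image is an open subset of $\Delta(u)$. The map $s$ is constant on each of $X_1,\dots,X_g$. As $P\to X_0$ it approaches $\partial\Delta(u)$, because $q$ maps short arcs into sides. Thus the image meets the connected set $\operatorname{int}\Delta(u)\setminus s(X_1\cup\dots\cup X_g)$ in a nonempty, open and relatively closed subset.
\end{proof}

\begin{definition}
The \emph{Ronkin function} and the \emph{surface tension} are
\begin{align}
\rho(u,P)&=\frac1\pi\Big(\re\zeta_2\im\zeta_1-\im\int^P\zeta_2\,d\zeta_1\Big),\notag\\
\sigma(u,s)&=\sup_{P\in\cR_+^\circ}\big(\det(x(u,P),s)-\rho(u,P)\big),\qquad s\in\Delta(u).\label{sigma}
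\end{align}
The constant of integration is fixed by requiring that $\sigma(u,q(u,\cdot))$ has mean zero on $X_0$.
\end{definition}

The function $\rho$ is single valued, since the $\im\zeta_k$ are constant on the inner ovals. Its differential in $P$ is $d\rho=\det(dx,s)$. Theorem~\ref{t:ronkin} shows that $\sigma$ is finite, so the normalization makes sense.

\subsection{Squares with free boundary}
Let $Q$ be a closed square. Let $V_Q$ consist of the vertices of $G_N$ whose tiles meet $NQ$, together with all finite components of the rest of the graph. The union of these tiles is simply connected and lies within a bounded distance of $NQ$. Let $\cE_Q$ be the set of edges whose white endpoint is in $V_Q$. In this subsection constants may depend on $Q$ and, locally uniformly, on $P$.

We need a discrete Stokes formula. Let $H$ have bounded increments and let $U$ be a function on vertices. Suppose that their rescalings are within $\eps$ of Lipschitz functions $h$ and $\varphi$, the former up to a constant. Then
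\begin{equation}\label{stokes}
\frac1{N^2}\sum_{e\in\cE_Q}(H(f_2)-H(f_1))(U(b)-U(w))=\int_Q\det(\nabla\varphi,\nabla h)\,du+O\Big(\eps+\frac1N\Big).
\end{equation}
Indeed, the increments of $H$ add up to zero around every vertex. So only the $O(N)$ edges leaving $V_Q$ contribute. They form a Riemann--Stieltjes sum for $\oint U\,dH$ along the boundary of the union of the tiles. Replace $U$ by $\varphi$, replace $H$ by $h$ after an integration by parts, and apply Stokes' theorem.

The weights $\nu^P_e=\nu_ee^{U_P(b)-U_P(w)}=\nu_e/|E(P,\alpha_e)E(P,\beta_e)|$ are bounded above and below. For a configuration $M$ on $V_Q$ put
\[
\bar\nu(M)=\prod_{e\in\cE_Q}\nu_e^{\one_M(e)-p_e},\qquad\bar\nu^P(M)=\prod_{e\in\cE_Q}(\nu^P_e)^{\one_M(e)-p_e},\qquad Z_Q^P=\sum_M\bar\nu^P(M).
\]
The sum is over all configurations on $V_Q$, so the boundary is free. Let $\mathbb P^P_Q$ be the corresponding probability measure.

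\begin{proposition}\label{p:moment}
For all $\delta\in[-1,1]^{\cE_Q}$,
\[
\log\mathbb E_Q^P\exp\Big(\sum_{e\in\cE_Q}\delta_e(\one_M(e)-\pi_e)\Big)\le C\Big(N+\sum_e\delta_e^2\Big)\log N .
\]
\end{proposition}

\begin{proof}
Define a rectangular matrix $B$ as follows. Its rows are the white vertices of $V_Q$. Its columns are the black vertices of $V_Q$, and one extra column for each edge of $\cE_Q$ leaving $V_Q$. The entry of the edge $wb$ is $K_{wb}e^{U_P(b)-U_P(w)}$. Let $L$ have the entries $e^{U_P(w)-U_P(b)}K_P^{-1}(b,w)$, where an extra column is represented by its black endpoint. By Theorem~\ref{t:inverse}, $BL=I$, the entries of $L$ are bounded, and each column of $L$ has squared norm at most $C\log N$. Let $B_\delta$ be $B$ with the entry of $e$ multiplied by $e^{\delta_e}$. Put
\[
\cD(\delta)=\det(B_\delta B_\delta^*)^{1/2},\qquad Z(\delta)=\sum_M\prod_{e\in M\cap\cE_Q}\nu_e^Pe^{\delta_e}.
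\]

\emph{Step 1: $Z(\delta)\le C^N\cD(\delta)$.} Call a column of $B$ a \emph{boundary column} if it is an extra column or a black vertex with a neighbour outside $V_Q$. There are $O(N)$ of them. Consider a maximal minor of $B_\delta$ that omits only boundary columns. Two terms of its expansion differ by cycles in $V_Q$. Every vertex enclosed by such a cycle lies in $V_Q$ together with its neighbours, so it is matched. Thus each cycle encloses an even number of vertices, and by the Kasteleyn condition all terms have the same phase.

The configurations on $V_Q$ are obtained from these terms by matching the omitted black vertices to the outside, in at least one and at most $C^N$ ways. Hence $Z(\delta)$ lies between the sum of the moduli of these minors and $C^N$ times that sum. There are at most $C^N$ such minors. Each has modulus at most $\cD(\delta)$ by the Cauchy--Binet formula.

\emph{Step 2: $Z(0)\ge e^{-CN\log N}\cD(0)$.} Let $f\in\ker B$. Let $f_0$ be its restriction to the black vertices of $V_Q$, extended by zero. The gauge transformed Dirac operator maps $f_0$ to a function supported at $O(N)$ vertices and bounded by the values of $f$ on the boundary columns. From $K_P^{-1}K=I$ we conclude that $\|f\|\le CN^2\|f|_\partial\|$, where $f|_\partial$ is the restriction to the boundary columns. In particular $k=\dim\ker B\le CN$.

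Let the columns of $\Psi$ be an orthonormal basis of $\ker B$. By Jacobi's theorem on complementary minors, the minor of $B$ omitting a set $S$ of columns has modulus $\cD(0)|\det\Psi_S|$. Summing over the sets $S$ of $k$ boundary columns gives
\[
\sum_S|\det\Psi_S|^2=\det(\Psi_\partial^*\Psi_\partial)\ge(CN^2)^{-2k}.
\]
Together with the lower bound for $Z(0)$ from Step 1, this proves the claim.

\emph{Step 3.} Put $W=B_\delta-B$, and let $\Pi$ be the orthogonal projection onto $\ker B$. Then $B^+:=B^*(BB^*)^{-1}=(I-\Pi)L$. The concavity of $\log\det$ gives, in the Hilbert--Schmidt norm,
\[
\log\frac{\cD(\delta)}{\cD(0)}\le\re\tr(B^+W)+\tfrac12\|B^+W\|^2\le\re\tr(LW)+\tfrac k2+\|LW\|^2 .
\]
Here we used $\|B^+W\|\le\|LW\|$ and $|\tr(\Pi LW)|\le\sqrt k\,\|LW\|$. Now
\[
\tr(LW)=\sum_e\pi_e(e^{\delta_e}-1)=\sum_e\pi_e\delta_e+O\Big(\sum_e\delta_e^2\Big).
\]
Since the degrees are bounded, $\|LW\|^2\le C\log N\sum_e\delta_e^2$. Combining the three steps bounds $Z(\delta)/Z(0)$ as required.
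\end{proof}

\begin{theorem}\label{t:ronkin}
\begin{itemize}
\item[(a)] Under $\mathbb P_Q^P$ the rescaled height function converges to $h_P$ in probability, uniformly and modulo constants.
\item[(b)] For almost every $u$ the function $\sigma(u,\cdot)$ is convex and continuous on $\Delta(u)$, and it is bounded by a constant independent of $u$. At $s(u,P)$ the supremum \eqref{sigma} is attained at $P$, so that
\begin{equation}\label{explicit}
\sigma(u,s(u,P))=\frac1\pi\im\int^P\zeta_2\,d\zeta_1-\frac1\pi\re\zeta_1\im\zeta_2 .
\end{equation}
\item[(c)] $N^{-2}\log Z_Q^P\to\int_Q\rho(u,P)\,du$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{pie}, the numbers $\pi_e-p_e$ are the increments of $\int H_z\,d\varpi_P(z)+\Theta_P$. The rescaling of this function converges to $h_P$, because $\Theta_P$ is bounded.

(a) Let $Q'\subset Q$ be a square and let $U(v)$ be a linear function of $u_v$. Apply Proposition~\ref{p:moment} with $\delta_e=\pm N^{-1/2}(U(b)-U(w))$ on $\cE_{Q'}$ and $\delta_e=0$ elsewhere. By Markov's inequality,
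\[
N^{-2}\sum_{e\in\cE_{Q'}}(\one_M(e)-\pi_e)(U(b)-U(w))\to0\quad\text{in probability}.
\]
The rescaled height functions are uniformly Lipschitz. By \eqref{stokes}, every subsequential limit $h$ in law satisfies $\int_{Q'}\nabla(h-h_P)=0$ almost surely, for each $Q'$. So $h-h_P$ is constant.

(b) Write $\mathbb P(e)=\mathbb P^P_Q(e\in M)$. Proposition~\ref{p:moment} with $\delta_e=\pm N^{-1/2}$ and Jensen's inequality give
\begin{equation}\label{l1}
\sum_{e\in\cE_Q}|\mathbb P(e)-\pi_e|\le CN^{3/2}\log N .
\end{equation}
Fix $P_0\in\cR_+^\circ$. Let $\rho_0$ and $\sigma_0$ be the functions $\rho$ and $\sigma$ normalized instead by $\rho_0(u,P_0)=0$. Put $R_N(P)=N^{-2}\log Z^P_Q$. Differentiating in $P$ and using \eqref{l1} and \eqref{stokes}, we find
\[
dR_N=N^{-2}\sum_e(\mathbb P(e)-p_e)(dU_P(b)-dU_P(w))\longrightarrow\int_Q\det(dx,s)\,du .
\]
The left side is locally bounded in $P$, so
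\begin{equation}\label{RN}
R_N(P)-R_N(P_0)\longrightarrow\int_Q\rho_0(u,P)\,du .
\end{equation}
By Jensen's inequality, $\log(Z^{P'}_Q/Z^P_Q)\ge\mathbb E^P_Q\log(\bar\nu^{P'}/\bar\nu^P)$. Pass to the limit and use that $Q$ is arbitrary. For almost every $u$ and all $P,P'$ we obtain
\[
\rho_0(u,P')-\rho_0(u,P)\ge\det\big(x(u,P')-x(u,P),\,s(u,P)\big).
\]
This says that the supremum \eqref{sigma} at $s(u,P)$ is attained at $P$. Formula \eqref{explicit} follows.

Let $\mathrm{Ent}$ be the entropy of $\mathbb P_Q^P$. Then $\log Z_Q^P=\mathrm{Ent}+\mathbb E_Q^P\log\bar\nu^P$. By \eqref{stokes}, \eqref{l1} and \eqref{RN}, this becomes
\begin{equation}\label{ent}
\frac1{N^2}\Big(\mathrm{Ent}+\sum_e(\mathbb P(e)-p_e)\log\nu_e\Big)=R_N(P_0)-\int_Q\sigma_0(u,s(u,P))\,du+o(1).
\end{equation}
For large $N$ the left side is bounded by the area of $Q$ times a constant that is independent of $P$ and $Q$. Comparing $P$ with $P_0$, we see that $\sigma_0(u,s(u,P))$ is uniformly bounded for almost every $u$.

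As a supremum of affine functions, $\sigma_0(u,\cdot)$ is convex and lower semicontinuous. By Lemma~\ref{l:polygon} it is therefore bounded on $\Delta(u)$. A finite convex function on a polygon is upper semicontinuous \cite[Theorem 10.2]{Ro}. This proves (b).

(c) Put $P=rz$ in \eqref{ent} and average over $z\in X_0$. As $r\to1$, formula \eqref{pie} shows that the average of $|\pi_e-\one_{M_z}(e)|$ tends to zero, uniformly in $e$ and $N$. The average of $\one_{M_z}(e)$ is $p_e$. The entropy is at most the sum of the entropies of the variables $\one_M(e)$. So by \eqref{l1} the averaged left side of \eqref{ent} tends to zero as $N\to\infty$ and then $r\to1$.

On the right side, $s(u,rz)\to q(u,z)$ for almost every $z$. Hence $R_N(P_0)$ converges to the integral over $Q$ of the mean of $\sigma_0(u,q(u,\cdot))$. This mean equals $\rho-\rho_0$, and (c) follows from \eqref{RN}.
\end{proof}

Let $Z_Q(h,\eps)$ be the total weight $\bar\nu$ of the configurations on $V_Q$ whose rescaled height function is within $\eps$ of a Lipschitz function $h$, modulo constants. The ratio $\bar\nu^P/\bar\nu$ is evaluated by \eqref{stokes}. Theorem~\ref{t:ronkin} therefore gives, for every $P$ and every $\eps>0$,
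\begin{align}
\limsup_{N\to\infty}N^{-2}\log Z_Q(h,\eps)&\le-\int_Q\big(\det(x(u,P),\nabla h)-\rho(u,P)\big)du+O(\eps),\label{upper}\\
\liminf_{N\to\infty}N^{-2}\log Z_Q(h_P,\eps)&\ge-\int_Q\sigma(u,s(u,P))\,du .\label{lower}
\end{align}
There is no error term in \eqref{lower}, because its left side increases with $\eps$.

\subsection{Convexity}
On the image of $s$ we have $\nabla\sigma=(-x_2,x_1)$. The real part of the identity $d\zeta_1\wedge d\zeta_2=0$ gives $\det\operatorname{Hess}\sigma=\pi^2$ there. Hence $\sigma(u,\cdot)$ is strictly convex in the interior of $\Delta(u)$. It may be affine along a side, and for the uniqueness of the limit shape we need to control this case.

\begin{lemma}\label{l:steep}
If $\sigma(u,\cdot)$ is affine on a segment of positive length, then its derivative at the midpoint in the direction of any interior point of $\Delta(u)$ is $-\infty$.
\end{lemma}

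\begin{proof}
The segment lies in a side. After a rigid motion it is $[-a,a]\times\{0\}$, and $\Delta(u)$ lies above it. If one of the derivatives is finite, then $\sigma$ has a subgradient at the midpoint \cite[Theorem 23.3]{Ro}. All inner points of the segment have the same subgradients. Subtract the supporting affine function with the largest normal slope. Then $\sigma\ge0$, $\sigma$ vanishes on the segment, and $\sigma(\pm a/2,r)=o(r)$ as $r\to0$.

By convexity, $\sigma=o(r)$ on $[-a/2,a/2]\times[0,3r]$. On the rectangle $[-a/4,a/4]\times[r,2r]$ we thus have $\partial_1\sigma=o(r)$ and $\partial_2\sigma=o(1)$. The image of this rectangle under $\nabla\sigma$ has area $o(r)$. But $\nabla\sigma$ is injective with Jacobian $\pi^2$ off a finite set, so this area is $\pi^2ar/2$. This is a contradiction.
\end{proof}

\section{Height function}\label{s:height}

\subsection{The variational principle}
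Let $\Omega\subset\mathbb C$ be a bounded open set whose boundary has measure zero. Let $h_b$ be a bounded continuous function on $\mathbb C$. Let $\Lambda_N$ be a finite union of tiles of $G_N$, homeomorphic to a closed disc, whose vertices span a subgraph with at least one perfect matching. All these matchings have the same height function on $\partial\Lambda_N$. We say that $\Lambda_N$ \emph{approximates} $(\Omega,h_b)$ if:
\begin{itemize}
\item $N^{-1}\Lambda_N$ and its boundary converge to $\overline\Omega$ and $\partial\Omega$ in the Hausdorff distance;
\item for a suitable additive constant, the rescaled boundary height differs from $h_b$ by $o(1)$, uniformly.
\end{itemize}

Let $\mathbb P_N$ be the Boltzmann measure with the weights $\nu_e$ on the perfect matchings of $\Lambda_N$, and $Z_N$ its partition function. Let $\mathsf h_M$ be the rescaled height function of $M$, extended by $h_b$ outside $N^{-1}\Lambda_N$. We regard it as an element of the space of bounded functions with the supremum norm.

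Let $\cH$ be the set of continuous functions that equal $h_b$ outside $\Omega$, are locally Lipschitz in $\Omega$, and satisfy $\nabla h(u)\in\Delta(u)$ almost everywhere in $\Omega$. For $h\in\cH$ put
\[
I(h)=\int_\Omega\sigma(u,\nabla h(u))\,du .
\]

\begin{theorem}\label{t:main}
Let $\cR$ be an M-curve. Let $G_N$ be graphs with $\kappa$-admissible labels satisfying \eqref{limit}, and let $D_N\in\mathbb R^g$ be arbitrary. Let $\Lambda_N$ approximate $(\Omega,h_b)$.
\begin{itemize}
\item[(a)] The functional $I$ has a unique minimizer $h_*$ in $\cH$.
\item[(b)] Under $\mathbb P_N$ the functions $\mathsf h_M$ satisfy a large deviation principle with speed $N^2$. The rate function is good, and it equals $I-I(h_*)$ on $\cH$ and $+\infty$ elsewhere. In particular, for every $\eps>0$ there is $c(\eps)>0$ such that for large $N$
\[
\mathbb P_N\big(\|\mathsf h_M-h_*\|_\infty\ge\eps\big)\le e^{-c(\eps)N^2}.
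\]
\item[(c)] If $\cH$ contains two functions that differ almost everywhere in $\Omega$, then
\[
\log Z_N=\sum_ep_e\log\nu_e-N^2I(h_*)+o(N^2),
\]
where the sum is over the edges whose white endpoint has its tile in $\Lambda_N$.
\end{itemize}
\end{theorem}

The rate function does not depend on $D_N$. The hypothesis in (c) excludes regions of positive area in which the boundary prescribes the height. Such regions are allowed in (a) and (b).

We begin with two observations. First, the functions $\mathsf h_M$ are uniformly Lipschitz along segments in $N^{-1}\Lambda_N$, and they are uniformly close to $h_b$ near $\partial\Omega$. By Proposition~\ref{p:approx}(a), any sequence of them with $N\to\infty$ has a subsequence that converges uniformly to an element of $\cH$. Thus $\cH$ is not empty, and \emph{every neighbourhood of $\cH$ contains all $\mathsf h_M$ for large $N$}. The set $\cH$ is convex and compact. By Theorem~\ref{t:ronkin}(b), $I$ is bounded, convex and lower semicontinuous on it.

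Second, there is room between any two functions $h,h'\in\cH$. Take $R>\max(\|h\|_\infty,\|h'\|_\infty)$ and put
\[
\bar h=\frac1{2R}\int_{-R}^R\med(h,h',a)\,da .
\]
Then $\bar h$ lies between $h$ and $h'$. Its gradient is a combination of $\nabla h$ and $\nabla h'$ with nonnegative coefficients of sum $1-|h-h'|/2R$. So $\bar h\in\cH$, and
\begin{equation}\label{room}
\nabla\bar h\in\Big(1-\frac{|h-h'|}{2R}\Big)\Delta\quad\text{almost everywhere}.
\end{equation}

\subsection{Comparison of two profiles}
Define $\bar\nu(M)=\prod_e\nu_e^{\one_M(e)-p_e}$ with the same edges as in Theorem~\ref{t:main}(c). It is a product of factors, one for each white vertex, that are bounded above and below. Let $Z_N(h,\eps)$ be the total weight $\bar\nu$ of the matchings with $\|\mathsf h_M-h\|_\infty<\eps$.

\begin{proposition}\label{p:compare}
Let $h,h'\in\cH$, $O=\{h\ne h'\}$ and $\eps,\delta>0$. There are $\eps'>0$ and numbers $Y_N\ge0$ such that for large $N$
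\begin{align*}
Z_N(h,\eps')&\le Y_N\exp\Big(-N^2\int_O\sigma(u,\nabla h)\,du+\delta N^2\Big),\\
Z_N(h',\eps)&\ge Y_N\exp\Big(-N^2\int_O\sigma(u,\nabla h')\,du-\delta N^2\Big).
\end{align*}
If $O$ has full measure in $\Omega$ and $Y_N>0$, then $|\log Y_N|\le\delta N^2$.
\end{proposition}

\begin{proof}
It suffices to prove this for small $\delta$, with $C\delta$ in place of $\delta$, where $C$ depends only on $\cR$, $\kappa$ and $\Omega$.

\emph{Step 1: interior slopes.} Put $k=(1-t)h'+t\bar h$. Choose $t\in(0,1)$ so small that $\|k-h'\|_\infty<\eps/2$ and $\int_O\sigma(u,\nabla k)\le\int_O\sigma(u,\nabla h')+\delta$. This is possible because $\sigma$ is convex and bounded. We have $\{k\ne h\}=O$.

Choose $\eps_0\in(0,\eps/8)$ such that $O'=\{|k-h|>3\eps_0\}$ covers $O$ up to area $\delta$. By \eqref{room} there is $\lambda>0$ with $\nabla k\in(1-\lambda)\Delta$ almost everywhere on $O'$. The set $S=\{|k-h|\ge\eps_0/2\}$ is compact, and $O'\subset S\subset O$.

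\emph{Step 2: squares.} Fix a countable dense subset of $\cR_+^\circ$. For almost every $u\in O'$ it contains points $P$ and $P'$ with
\begin{gather*}
\det(x(u,P),\nabla h)-\rho(u,P)>\sigma(u,\nabla h)-\delta,\\
\sigma(u,s(u,P'))<\sigma(u,\nabla k)+\delta,\qquad|s(u,P')-\nabla k|<\delta\lambda .
\end{gather*}
This follows from \eqref{sigma}, Lemma~\ref{l:polygon} and the continuity of $\sigma$.

By the theorems of Lebesgue, Rademacher and Vitali, there are finitely many disjoint closed squares $Q_i\subset O'$, covering $O'$ up to area $\delta$, and points $P_i,P'_i$ with the following properties. The first two inequalities hold in the mean over $Q_i$. The oscillation of $k-h_{P_i'}$ on $Q_i$ is at most $2\delta\lambda r_i$, where $r_i$ is the side of $Q_i$. Finally, $4\delta\lambda r_i<\eps_0$.

\emph{Step 3: gluing.} Let $\eps'<\eps_0/8$. Let $M$ be a matching with $\|\mathsf h_M-h\|_\infty<\eps'$ and height function $H$. By Proposition~\ref{p:approx}(b) there are height functions $H^\pm$ on the tiles meeting $NS$ whose rescalings converge to $k\pm\eps_0$. Put $H'=\med(H^-,H,H^+)$ on these tiles. At their corners outside $NS$ we have $H^-<H<H^+$. So $H'$ extends by $H$ to a height function on $\Lambda_N$. Near $NQ_i$ it equals one of $H^\pm$, and its rescaling converges there to $k_i=k\pm\eps_0$, with a sign that depends only on $i$.

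Let $M_i$ be any configuration counted in $Z_{Q_i}(h_{P_i'},\delta\lambda r_i)$. Normalize its height function $H_i$ so that the rescaling is within $4\delta\lambda r_i$ of $k_i$. Put
\[
\chi_i(u)=\frac{\lambda}{4\pi}\dist(u,\mathbb C\setminus Q_i)-\delta\lambda r_i .
\]
Since $\Delta$ contains the disc of radius $1/4\pi$, the gradients of $k_i\pm\chi_i$ lie in $\Delta$ on $O'$. Let $H_i^\pm$ be height functions whose rescalings converge to $k_i\pm\chi_i$ near $Q_i$. On the tiles of $V_{Q_i}$ replace $H'$ by
\[
\med\big(\min(H',H_i^-),\ H_i,\ \max(H',H_i^+)\big).
\]
This height function lies between $H'$ and $H_i$. Near $\partial(NQ_i)$ it equals $H'$, because $\chi_i<0$ there. It equals $H_i$ where $\chi_i>5\delta\lambda r_i$, that is, outside a frame of width $24\pi\delta r_i$ along $\partial Q_i$.

For large $N$ we obtain a matching of $\Lambda_N$ whose rescaled height is within $\eps/2$ of $k$, and so within $\eps$ of $h'$. It agrees with $M$ at all white vertices whose tiles do not meet $NS$. It agrees with $M_i$ on $Q_i$ outside the frame.

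\emph{Step 4: counting.} The \emph{outer part} of a matching consists of its dimers at the white vertices whose tiles do not meet $NS$. Let $Y_N$ be the sum, over all distinct outer parts of the matchings counted in $Z_N(h,\eps')$, of the corresponding factors of $\bar\nu$.

A matching is determined by its outer part, its restrictions to the sets $V_{Q_i}$, and its dimers at the remaining white vertices. There are at most $C\delta N^2$ of the latter. Hence
\[
Z_N(h,\eps')\le e^{C\delta N^2}\,Y_N\prod_iZ_{Q_i}(h,\eps').
\]
Apply \eqref{upper} with $P=P_i$ and choose $\eps'$ small. Step 2 then gives the first inequality.

Next choose one matching $M$ for each outer part, and apply Step 3 to it and to every tuple $(M_i)$. The result determines the outer part, and the $M_i$ outside the frames. So this map is at most $e^{C\delta N^2}$ to one, and it changes weights by a factor of at most $e^{C\delta N^2}$. Hence
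\[
Z_N(h',\eps)\ge e^{-C\delta N^2}\,Y_N\prod_iZ_{Q_i}(h_{P_i'},\delta\lambda r_i).
\]
The second inequality follows from \eqref{lower} and Steps 1 and 2.

If $O$ has full measure, the outer part involves at most $C\delta N^2$ vertices. This gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
(a) A minimizer exists by compactness and lower semicontinuity. Suppose that $h\ne h'$ are minimizers. Then $k=(h+h')/2$ is a minimizer too, and $\sigma(u,\cdot)$ is affine on the segment $[\nabla h,\nabla h']$ for almost every $u$. The set where $\nabla h\ne\nabla h'$ has positive measure. At almost all of its points $h\ne h'$, so $\nabla\bar h$ is interior to $\Delta$ there by \eqref{room}.

The quotients
\[
t^{-1}\big(\sigma(u,\nabla k+t\nabla(\bar h-k))-\sigma(u,\nabla k)\big)
\]
are bounded above and decrease as $t\downarrow0$. By Lemma~\ref{l:steep} they tend to $-\infty$ on a set of positive measure. Hence $I(k+t(\bar h-k))<I(k)$ for small $t$, a contradiction.

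(b) Almost everywhere outside $O$ we have $\nabla h=\nabla h'$. So Proposition~\ref{p:compare} gives, for large $N$,
\begin{equation}\label{ratio}
Z_N(h,\eps')\le Z_N(h',\eps)\,e^{-N^2(I(h)-I(h')-2\delta)} .
\end{equation}
Fix $h'$, $\eps$ and $\delta$. Cover $\cH$ by finitely many balls with centres $h$ and the corresponding radii $\eps'$. For large $N$ they contain all $\mathsf h_M$. Summing \eqref{ratio} over these balls gives the lower bound
\[
\mathbb P_N(\|\mathsf h_M-h'\|_\infty<\eps)\ge e^{-N^2(I(h')-I(h_*)+3\delta)} .
\]
For the upper bound take $h'=h_*$ in \eqref{ratio}. The ball of radius $\eps'$ about $h$ then has probability at most $e^{-N^2(I(h)-I(h_*)-2\delta)}$. Given a closed set, cover its intersection with $\cH$ by finitely many such balls. For large $N$ they contain all $\mathsf h_M$ that lie in the closed set. This proves the large deviation principle. The concentration follows from (a).

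(c) Let $h_1,h_2\in\cH$ differ almost everywhere in $\Omega$. Any given $h\in\cH$ differs almost everywhere from $(1-t)h_1+th_2$ for all but countably many $t\in[0,1]$. Use such a function as $h'$ in Proposition~\ref{p:compare}. This gives $Z_N(h,\eps')\le e^{-N^2(I(h)-2\delta)}$, and a finite cover of $\cH$ yields the upper bound.

For the lower bound take $h'=h_*$, and let $h$ differ from it almost everywhere. By (b) we have $Z_N(h,\eps')>0$ for large $N$, so $Y_N>0$. Hence $Z_N(h_*,\eps)\ge e^{-N^2(I(h_*)+2\delta)}$. \qed

\section{Examples}\label{s:examples}

The definitions of $\Delta$ and $I$ are covariant under orientation preserving bi-Lipschitz changes of the coordinate $u$. Indeed, $x$ and $s$ transform as gradients, so $\rho$ and $\sigma$ transform as densities. On a lattice we may therefore work in lattice coordinates.

\subsection{Periodic labels}
Let the square lattice carry periodically repeated labels $\alpha_i^\pm$, $1\le i\le m$, and $\beta_j^\pm$, $1\le j\le n$. Assume that they form four clusters in the cyclic order $\alpha^+<\beta^+<\alpha^-<\beta^-$. This is the setting of \cite{BBS}.

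\begin{corollary}
Let $D\in\mathbb R^g$, and let $\sigma$ be the surface tension associated in \cite{BBS} with these Harnack data. In regions approximating $(\Omega,h_b)$, the height function for the quasi-periodic Fock weights satisfies a large deviation principle with speed $N^2$ and rate function $\int_\Omega\sigma(\nabla h)$ minus its minimum. It converges in probability to the unique minimizer.
\end{corollary}

\begin{proof}
The clustering implies \eqref{adm}, and $\kappa$ is the least distance between the clusters. In lattice coordinates the limit $\fd$ is linear, with
\[
\partial_1\fd=\sum_i(\delta_{\alpha_i^-}-\delta_{\alpha_i^+}),\qquad\partial_2\fd=\sum_j(\delta_{\beta_j^-}-\delta_{\beta_j^+}).
\]
Thus $\zeta_1,\zeta_2$ are the Abelian integrals of \cite[Section 8]{BBS}, up to constants. Formula \eqref{explicit} is their surface tension up to an affine function, which changes $I$ by a constant. Their slope coordinates are ours rotated by a right angle, and their reference form changes heights by a linear function up to a bounded error. Now apply Theorem~\ref{t:main}.
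\end{proof}

This is the conjecture of \cite{BBS}. The same argument applies to periodic labels on every periodic minimal graph with degrees at least three. In particular, the minimizers constructed in \cite{BB} for the Aztec diamond and the hexagon are the limit shapes of the corresponding dimer models.

\subsection{Arbitrary labels}
Let $\alpha_i^\pm,\beta_j^\pm$, $i,j\in\mathbb Z$, be any labels in four disjoint closed arcs in the above cyclic order. They may depend on $N$. Suppose that
\[
\frac1N\sum_{Nr\le i<Nr'}\delta_{\alpha_i^\pm}\to\int_r^{r'}a^\pm_t\,dt,\qquad
\frac1N\sum_{Nr\le j<Nr'}\delta_{\beta_j^\pm}\to\int_r^{r'}b^\pm_t\,dt
\]
for all $r<r'$, with probability measures $a^\pm_t,b^\pm_t$. Then Theorem~\ref{t:main} applies with
\[
\zeta_1=\zeta_{a^-_{u_1}-a^+_{u_1}},\qquad\zeta_2=\zeta_{b^-_{u_2}-b^+_{u_2}} .
\]
The limit shape thus depends only on the local distributions of the labels and not on their order. This covers slowly varying labels and, almost surely, independent identically distributed ones.

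In genus zero the theorem covers Kenyon's critical weights on every bipartite isoradial graph with bounded angles, along any subsequence for which \eqref{limit} holds.

\subsection{The angle condition}
Some lower bound on the angles is needed. Take the square lattice with four constant labels, and let two adjacent ones merge as $N\to\infty$. The limit \eqref{limit} exists, and $\Delta$ is the triangle spanned by three of the four frozen slopes. For each $N$ the boundary can still impose any slope in the quadrilateral spanned by all four. For affine boundary values with a slope outside the triangle, the set $\cH$ is empty, and the conclusion of Theorem~\ref{t:main} fails.

\end{document}
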